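# Two boundary measurements determine a compact surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkin and Michel recover a bordered Riemann surface from the action of its Dirichlet-to-Neumann operator on three functions, subject to a genericity condition that involves the unknown surface. We show that two explicit functions, chosen in advance, determine the topology and conformal class of every compact connected surface with boundary, orientable or not. They may be supported in an arbitrarily short arc, and the currents may be read on any boundary set of positive length. One function never suffices. For data on the whole boundary, we characterize the finite families of functions that determine a given surface. Finally, for two step functions we reconstruct the surface as a real algebraic curve, from finitely many readings if its topology is bounded.

## 1. Introduction

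A *surface* $M$ is a compact connected smooth Riemannian 2-manifold with nonempty boundary. It need not be orientable, and conformal maps may reverse orientation. For $f\in C^\infty(\partial M,\mathbb R^n)$, let $U=(u_1,\dots,u_n)$ be its harmonic extension, and put
$$\Lambda_Mf=\partial_\nu U\,ds .$$
This current density is conformally invariant. When boundary length is known, it is equivalent to $\partial_\nu U$. The pair $(f,\Lambda_Mf)$ counts as $n$ measurements.

Two surfaces *share* a 1-manifold $\Gamma$ if it is smoothly identified with an open subset of each boundary. Primes refer to the second surface.

### Previous results

Lassas and Uhlmann [LU] proved that the whole operator $\Lambda_M$, localized to an open part of the boundary, determines $M$ conformally. Belishev [B] gave an algebraic proof for full data. Later work treats nonorientable surfaces, unknown holes and stability [BK, BBK, K]; see also [CLT]. These results use infinitely many measurements.

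The best result with finitely many measurements that I know is Theorem 1 of Henkin and Michel [HM]. It concerns oriented surfaces and three functions $f_0,f_1,f_2$. With $\theta f=df+i\Lambda_Mf$, it assumes that
$$(\theta f_1/\theta f_0,\ \theta f_2/\theta f_0)\quad\text{embeds }\partial M\text{ in }\mathbb C^2. \tag{HM}$$
Its proof was revisited and completed in [HM2, M]; for disconnected boundary, see the example in §5.

For voltages and currents on arbitrary, possibly disjoint, open sets, uniqueness is question (Q1) of Daudé, Kamran and Nicoleau [DKN]. In dimension two they give counterexamples at nonzero frequency, and prove uniqueness at zero frequency for rotationally symmetric cylinders. Recent single-measurement theorems such as [AlSS] concern a different problem: restricted classes of scalar conductivities on a known domain.

### New results

Let $K\subset\mathbb R^2$ be compact and convex with nonempty interior. Call a smooth map $f:\partial M\to\mathbb R^2$ *$K$-admissible* if $f(\partial M)=\partial K$ and some $p_0\in\partial M$ satisfies
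$$df(p_0)\ne0,\qquad f^{-1}(f(p_0))=\{p_0\}.$$
This condition does not involve the metric or the interior of $M$.

**Theorem A.** *Let $M,M'$ share $\Gamma$, and let $f,f'$ be $K$-admissible on $\partial M,\partial M'$. Suppose that $f=f'$ and $\Lambda_Mf=\Lambda_{M'}f'$ on a measurable set $E\subset\Gamma$ of positive length. Then there is a conformal diffeomorphism $\Phi:M\to M'$ with $f'\circ\Phi=f$ on $\partial M$ and $\Phi(p)=p$ for almost every $p\in E$.*

For example, on a connected boundary the pair $(\cos t,\sin t)$ works, for any parametrization by $t\in\mathbb R/2\pi\mathbb Z$.

For a local example, take any compact arc $J\subset\Gamma$. Let $\vartheta:J\to[0,2\pi]$ be a smooth bijection whose derivative is positive inside $J$ and vanishes to infinite order at the endpoints. Then
$$f_J=(1-\cos\vartheta,\ \sin\vartheta)\ \text{ on }J,\qquad f_J=0\ \text{ elsewhere}$$
is admissible. For these data, $f_J\circ\Phi=f_J$ forces $\Phi|_J=\mathrm{id}$.

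**Corollary.** *Let $\Gamma_D,\Gamma_N\subset\Gamma$ be any nonempty open sets. If $\Lambda_Mf=\Lambda_{M'}f$ on $\Gamma_N$ for all $f\in C_c^\infty(\Gamma_D)$, then some conformal diffeomorphism $M\to M'$ is the identity on $\Gamma_D\cup\Gamma_N$.*

Indeed, the maps obtained from the various arcs $J\subset\Gamma_D$ agree on $\Gamma_N$, so they coincide. This settles the two-dimensional, zero-frequency case of (Q1) when the length element on $\Gamma_N$ is known.

Say that $f\in C^\infty(\partial M,\mathbb R^n)$ *determines* $M$ if every surface $M'$ with $\partial M'=\partial M$ and $\Lambda_{M'}f=\Lambda_Mf$ is *equivalent* to $M$, meaning conformally diffeomorphic by a map fixing the boundary pointwise. A *local symmetry* of $U$ is a conformal diffeomorphism $\phi$ between nonempty connected open subsets of the interior $M^\circ$ such that $U\circ\phi=U$.

**Theorem B.** *The map $f$ determines $M$ if and only if every local symmetry of $U$ is the identity. Otherwise, for each $k\ge1$, uncountably many pairwise inequivalent surfaces of Euler characteristic $\chi(M)-2k$ have the data $(f,\Lambda_Mf)$.*

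*The same holds for oriented surfaces with a given boundary orientation, with all maps required to preserve orientation.*

**Theorem C.** *Let $M$ be any surface.*

1. *No single real function determines $M$. If $M$ is oriented, this remains so among oriented surfaces.*
2. *A residual set of pairs $f\in C^\infty(\partial M,\mathbb R^2)$ determines $M$.*
3. *Let $M$ be oriented with connected boundary. If $\theta f$ is nowhere zero and $(f,[\theta f])$ embeds $\partial M$ in $\mathbb R^n\times\mathbb{CP}^{n-1}$, then $f$ determines $M$ among oriented surfaces.*

Thus the minimal number of measurements is exactly two, for every surface. Part 3 covers both (HM) and every embedding $f:\partial M\to\mathbb R^2$, convex or not.

For the reconstruction, take three distinct points $a,b,c$, in this order, on a boundary arc. Let $u_1,u_2$ be the bounded harmonic functions with boundary values $\mathbf 1_{[a,b]}$ and $\mathbf 1_{[b,c]}$. On $\partial M\setminus\{a,b,c\}$ put
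$$x=\frac{\partial_\nu u_2}{\partial_\nu u_1},\qquad y=\Big(\frac{\partial_sx}{\partial_\nu u_1}\Big)^2 .$$
The denominator is nonzero by Hopf's lemma. Both functions depend only on the two current densities.

**Theorem D.** *The functions $x,y$ satisfy an irreducible real polynomial equation $P(x,y)=0$. If $C$ is the compact Riemann surface of this curve, then $M$ is conformally the quotient of $C$ by complex conjugation. In particular,*
$$1-\chi(M)=\operatorname{genus}(C).$$
*Suppose $1-\chi(M)\le G$, and take any $8(2G+1)(3G+1)+1$ distinct points $p\in\partial M\setminus\{a,b,c\}$. Up to a constant factor, $P$ is the unique polynomial of least total degree among the nonzero polynomials $Q$ that vanish at all $(x(p),y(p))$ and satisfy*
$$\deg_xQ\le12G+4,\qquad \deg_yQ\le 2G+1 .$$

So $P$ is found by linear algebra. Henkin and Michel asked for a genus formula involving finitely many generic functions. Theorem D gives one for two fixed step functions instead. No stability estimate is claimed in this paper.

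**Sources of ideas.** Convex boundary values and Hopf's lemma are used as in the theory around the Radó–Kneser–Choquet theorem [D]. Lemma 1 adapts the Weierstrass–Weyl analytic configuration; spaces of germs were used for the Calderón problem in [LU]. Comparing multiplicities by Stokes' formula is in the spirit of the holomorphic chains in [HM]. Generating the function field of a double from potential-theoretic functions is a theme of Bell [Be].

## 2. Three lemmas

We use the following classical facts [AG, P].

- Isothermal half-disc charts exist at the boundary and are smooth up to it.
- A conformal diffeomorphism between the interiors of two surfaces extends to a diffeomorphism of the surfaces.
- (Privalov.) A holomorphic function on a rectifiable Jordan domain, continuous on the closure and zero on a boundary set of positive length, vanishes identically.

A harmonic map into $\mathbb R^n$ is *nondegenerate* if it maps no component of its domain into an affine line.

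**An auxiliary function.** Let $U$ be nondegenerate on a connected Riemann surface. Take the lexicographically first pair $(j,k)$ for which the forms $du_j,du_k$ are linearly independent over $\mathbb R$. Then $q=\partial u_k/\partial u_j$ is meromorphic. Define
$$F=\begin{cases}q&\text{if $q$ is nonconstant},\\ u_k-\bar q\,u_j&\text{if $q$ is constant}.\end{cases}\tag{1}$$
In the second case $q\notin\mathbb R$, $\bar\partial F=0$, and $\partial F=(q-\bar q)\partial u_j\not\equiv0$. Hence $F$ is always nonconstant and meromorphic. By analyticity, the choices in (1) can be read from any germ of $U$.

**Lemma 1.** *Let $Y$ be a Riemann surface with finitely many components, and let $U:Y\to\mathbb R^n$ be harmonic and nondegenerate. There are a Riemann surface $Z$, possibly disconnected, an open holomorphic surjection $\Pi:Y\to Z$, and a harmonic map $V$ on $Z$ with $U=V\circ\Pi$, such that*
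$$U\circ\psi=U\ \Longrightarrow\ \Pi\circ\psi=\Pi$$
*for every biholomorphism $\psi$ between open subsets of $Y$.*

*Proof.* Define $F$ by (1) on each component. Then $U\circ\psi=U$ implies $F\circ\psi=F$.

Call a germ of a pair consisting of a nonconstant meromorphic function and a harmonic map an *element*. Isomorphisms of elements are germs of biholomorphisms preserving both members. In a suitable coordinate, an element has the form
$$F=\zeta+t^m,\qquad U=U(0)+\operatorname{Re}\sum_{k\ge1}c_kt^k .$$
At poles, use $1/F$ in place of $F$ throughout.

The automorphisms of this element are the rotations by $d$-th roots of unity, where
$$d=\gcd\big(\{m\}\cup\{k:c_k\ne0\}\big).$$
Writing $F$ and $U$ as functions of $s=t^d$ gives an element with no nontrivial automorphism, its *reduction*. A substitution $t=\tau^e$ multiplies $d$ by $e$, so it does not change the reduction.

Let $\Pi(y)$ be the isomorphism class of the reduction at $y$, and let $Z=\Pi(Y)$. Represent this reduction on a small disc $\Delta=\{|s|<r\}$, and let $\kappa(s)\in Z$ be the class of the element at $s\in\Delta$. Near $y$ we have $\Pi(t)=\kappa(t^d)$.

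The map $\kappa$ is injective. Indeed, $F=\zeta$ only at $0$. An isomorphism between the elements at two nonzero points preserves $F$, so it is a rotation by a root of unity. By analyticity this rotation preserves $U$ on all of $\Delta$, and hence is trivial.

If $\kappa(s_0)=\kappa'(s_0')$ for two such discs, the isomorphism of these elements also identifies the nearby elements. Thus $\kappa'^{-1}\kappa$ is defined and holomorphic near $s_0$. The maps $\kappa^{-1}$ therefore form a holomorphic atlas. In it, $\Pi$ is open and holomorphic, $F$ descends to a meromorphic function, and $U$ descends to a harmonic map $V$.

It remains to check that $Z$ is Hausdorff. Points with different values of $F$ are separated. Consider two charts with $F=\zeta+s^m$ and $F=\zeta+s'^{\,m'}$, carrying harmonic maps $U_1,U_2$. Suppose their images meet away from the centres. Put $s=\tau^{m'}$. The transition map has the form $s'=\varepsilon\tau^m$ with $\varepsilon^{m'}=1$, and
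$$U_1(\tau^{m'})=U_2(\varepsilon\tau^m)$$
near some $\tau_0$. Both sides are harmonic on a disc centred at $0$ containing $\tau_0$, so equality holds near $0$. The two central elements are then reductions of the same element, and they coincide. Hence distinct centres have disjoint charts. ∎

Given harmonic maps $U,U'$ on $M,M'$, a *matching* is a conformal diffeomorphism $\phi$ from a nonempty connected open subset of $M^\circ$ onto an open subset of $M'^\circ$ such that $U'\circ\phi=U$.

**Lemma 2.** *Let $M,M'$ share $\Gamma$, and let $f,f'$ be smooth. Suppose $U$ is nondegenerate and $(f,\Lambda_Mf)=(f',\Lambda_{M'}f')$ on a set $E\subset\Gamma$ of positive length. Then $U'$ is nondegenerate, and almost every $p\in E$ lies in the closure of the domain of a matching $\phi$ with $\phi(z)\to p$ as $z\to p$.*

*If $E=\Gamma$, there is an open set $\Gamma_0\subset\Gamma$ of full measure such that, for $p\in\Gamma_0$, the matching extends to a diffeomorphism between neighbourhoods of $p$ in $M$ and $M'$ that fixes boundary points.*

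*Proof.* Work on a small oriented arc meeting $E$ in positive length, and orient the adjacent half-discs accordingly. The pullback of $2\partial U$ to the arc is $df+i\Lambda_Mf$. So the pullbacks of $\partial U$ and $\partial U'$ agree on $E$.

By Privalov's theorem, the components of $\partial U$ and of $\partial U'$ satisfy the same linear relations with constant complex coefficients. Thus $U'$ is nondegenerate, and $F,F'$ are given on the half-discs by the same case of (1), with the same indices and, in the second case, the same constant.

Apply Privalov's theorem to $\partial u_j$ and to $(\partial u_j)^2dF$, both of which are smooth up to the arc. It shows that $\partial u_j\neq0$ and $dF\ne0$ on an open subset of the arc of full measure. Let $p\in E$ be a density point of $E$ in this subset.

Near $p$, the functions $F,F'$ are smooth and agree on $E$. They therefore have the same nonzero tangential derivative at $p$. After a rigid motion of the $\zeta$-plane, they map neighbourhoods of $p$ diffeomorphically onto neighbourhoods of $0$ in
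$$\{\operatorname{Im}\zeta\ge h_1(\operatorname{Re}\zeta)\}\quad\text{and}\quad\{\operatorname{Im}\zeta\ge h_2(\operatorname{Re}\zeta)\},$$
where $h_1,h_2$ are smooth and vanish at $0$ together with their first derivatives. For small $\epsilon$, the set
$$D=\{|\operatorname{Re}\zeta|<\epsilon,\ \max(h_1,h_2)(\operatorname{Re}\zeta)<\operatorname{Im}\zeta<\epsilon\}$$
is a rectifiable Jordan domain. Put $H=U\circ F^{-1}-U'\circ F'^{-1}$ on $\overline D$. Then
$$\frac{\partial H}{\partial\zeta}=\frac{\partial U}{dF}\circ F^{-1}-\frac{\partial U'}{dF'}\circ F'^{-1}$$
is holomorphic in $D$ and continuous on $\overline D$. It vanishes at $F(e)=F'(e)$ for every non-isolated point $e$ of $E$ near $p$. These points form a subset of $\partial D$ of positive length.

Hence the real map $H$ is constant, and $H(0)=0$. Take $\phi=F'^{-1}\circ F$. If $E=\Gamma$, then $F=F'$ on the arc near $p$, which gives the last assertion. ∎

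**Common notation.** Let $X\to M^\circ$ be the orientation double cover. It is a Riemann surface with one or two components, and its deck involution $\sigma$ is antiholomorphic. Functions on $M$ are lifted to $X$ without change of name.

When $U,U'$ are nondegenerate, apply Lemma 1 to $X\sqcup X'$. Write $\Pi:X\to Z$ and $\Pi':X'\to Z$ for the two restrictions. Every matching $\phi$ lifts canonically to a biholomorphism $\tilde\phi$ between the full preimages of its domain and range. This lift commutes with the involutions and satisfies
$$\Pi'\circ\tilde\phi=\Pi. \tag{2}$$
Its domain meets every component of $X$, and its range meets every component of $X'$.

Let $N(z)$ and $N'(z)$ count the preimages of $z$ under $\Pi$ and $\Pi'$, with multiplicity.

**Lemma 3.** *Suppose a matching exists and $\Pi,\Pi'$ are both bijections onto $Z$. Then there is a conformal diffeomorphism $\Phi:M\to M'$ that extends every matching and satisfies $U'\circ\Phi=U$.*

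*Proof.* By (2), the biholomorphism $\Pi'^{-1}\Pi$ extends every $\tilde\phi$. By the identity theorem it commutes with the involutions. It therefore descends to the interiors, and then extends to the boundaries. ∎

## 3. Proof of Theorem A

Let $\ell$ be a nonconstant affine function with $\min_K\ell=0$. Since $f(\partial M)=\partial K$, the strong maximum principle gives $\ell\circ U>0$ on $M^\circ$. Hence
$$U:M^\circ\to\operatorname{int}K\quad\text{is proper.}\tag{3}$$
Also, $U$ is nondegenerate.

Choose $\ell$ vanishing at $f(p_0)$. At $p_0$, the tangential derivative of $\ell\circ U$ is zero, and its normal derivative is nonzero by Hopf's lemma. Since $df(p_0)\ne0$, the differential $dU(p_0)$ is invertible. So $U$ embeds an open neighbourhood $O$ of $p_0$ in $M$.

The compact set $U(M\setminus O)$ omits $f(p_0)$. Any interior point $p_1$ close enough to $p_0$ therefore satisfies
$$U^{-1}(U(p_1))=\{p_1\},\qquad dU(p_1)\text{ is invertible}. \tag{4}$$
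The analogues of (3) and (4) hold for $U'$.

We have $V(Z)\subset\operatorname{int}K$ and $U=V\circ\Pi$, so (3) shows that $\Pi$ is proper. Hence $N$ is finite and constant on each component of $Z$.

Let $p_1^\pm\in X$ be the two lifts of $p_1$. By (4), $\Pi$ is unramified at them, and no other point of $X$ has the same image as either. The Jacobian of $U$ has opposite signs at $p_1^+$ and $p_1^-$. Since $\Pi$ preserves orientation, the Jacobian of $V$ has opposite signs at their images. These images are therefore distinct, and
$$N(\Pi(p_1^+))=N(\Pi(p_1^-))=1.$$

Every component of $X$ contains $p_1^+$ or $p_1^-$. It follows that $\Pi$ is a bijection onto a union of components of $Z$. The same holds for $\Pi'$.

Lemma 2 supplies a matching. By (2), the images $\Pi(X)$ and $\Pi'(X')$ meet the same components of $Z$. Both thus equal $Z$. Lemma 3 gives $\Phi$ with $U'\circ\Phi=U$. Since $\Phi$ is continuous and extends every matching, Lemma 2 gives $\Phi(p)=p$ for almost every $p\in E$. ∎

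**Remark.** The construction of $\Phi$ on the interiors uses boundary smoothness only near the points $p_0,p_0'$ and near one point of $E$. For connected boundary and $f=(\cos t,\sin t)$, it therefore applies to the "almost smooth" boundaries of [HM]. In that setting, $U'\circ\Phi=U$ and compactness show that $\Phi$ extends continuously by the identity on the boundary.

## 4. Proof of Theorem B

We treat the unoriented case. For the oriented case, replace $X,X'$ by $M^\circ,M'^\circ$. The matchings of Lemma 2 then preserve orientation, and the surgery below produces oriented surfaces.

### A local symmetry gives nonuniqueness

Let $\phi\ne\mathrm{id}$ be a local symmetry. Choose a small coordinate disc $O=\{|z|<1\}$ such that $O$ and $\phi(O)$ have disjoint closures. Transport the coordinate to $\phi(O)$ by $\phi$. On both discs, $U$ is then the same harmonic map $h(z)$.

For a set $A$ of $2k$ distinct points in $\{|z|<1/2\}$, let
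$$S_A=\Big\{(z,w):|z|<1,\ w^2=\prod_{\alpha\in A}(z-\alpha)\Big\}.$$
This Riemann surface is connected and has Euler characteristic $2-2k$. Over $\{1/2<|z|<1\}$ it consists of two annuli.

Let $R$ be $M$ with the two discs $\{|z|\le1/2\}$ removed. Glue $S_A$ to $R$ along the annuli, using $z$. The result $M_A$ is connected, has a conformal structure, and satisfies $\chi(M_A)=\chi(M)-2k$. Give it a compatible metric equal to the original one near the boundary.

The map equal to $U$ on $R$ and to $h(z)$ on $S_A$ is harmonic. Hence $\Lambda_{M_A}f=\Lambda_Mf$.

An equivalence $M_A\to M_{A'}$ is the identity near the boundary, and so on the connected set $R$. It then maps $S_A$ onto $S_{A'}$, and it preserves $z$ by the identity theorem. Comparing branch values gives $A=A'$.

### Absence of local symmetries gives uniqueness

Assume that every local symmetry is the identity, and let $M'$ have the same data.

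**Step 1: $U$ is nondegenerate and $\Pi$ is injective.** Constant maps have nontrivial local symmetries. Any other degenerate map is an affine function of one nonconstant real harmonic function $u$. Near a point where $du\neq0$, take a holomorphic coordinate $u+iv$. Small translations in $v$ are orientation-preserving local symmetries. So $U$ is nondegenerate, and §2 applies with $E=\Gamma=\partial M$.

If $\Pi$ were not injective, openness would give two distinct unramified points with the same image. This would give a local biholomorphism $\psi\ne\mathrm{id}$ of $X$ preserving $U$. Since $\sigma$ is antiholomorphic, $\psi\neq\sigma$. So $\psi$ would project to a nontrivial local symmetry.

**Step 2: $N=N'$ almost everywhere.** Let $Z^*=\{dV\ne0\}$, whose complement in $Z$ is discrete. Let $\eta$ be a smooth 1-form with compact support in $Z^*$. In any conformal metric,
$$|\eta|\le C|dV|,\qquad |d\eta|\le C|dV|^2$$
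for some constant $C$. These inequalities are preserved by holomorphic pullback. Since $dU$ and $dU'$ are bounded, the forms $\Pi^*\eta$ and $\Pi'^*\eta$ are bounded, as are their differentials.

Fix $\epsilon>0$. Choose a compact set $L\subset\Gamma_0$ whose complement in the boundary has length less than $\epsilon$ in both metrics. Choose finitely many smooth functions $\rho_i\ge0$ on $M$, compactly supported in the domains of extended matchings $\phi_i$ from Lemma 2, such that $\rho=\sum\rho_i$ is at most $1$ and equals $1$ on $L$. Put $\rho'=\sum\rho_i\circ\phi_i^{-1}$. Then $\rho'=\rho$ on the boundary.

By (2) and a change of variables in each term,
$$\int_Xd(\rho\,\Pi^*\eta)=\int_{X'}d(\rho'\,\Pi'^*\eta).$$
Stokes' formula on the complement of a thin collar, followed by shrinking the collar, gives
$$\Big|\int_Xd\big((1-\rho)\Pi^*\eta\big)\Big|\le2\epsilon\,\|\Pi^*\eta\|_\infty .$$
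The analogous bound holds on $X'$. Letting $\epsilon\to0$ and using the area formula, we obtain
$$\int_Z(N-N')\,d\eta=0. \tag{5}$$

Let $Z_0$ be a component of $Z$. Its preimages in $X$ and $X'$ are unions of components. By (2), they cover $M^\circ$ and $M'^\circ$ with the same number $m$ of sheets. Green's formula gives
$$\int_{Z_0}N|dV|^2\,dA=m\int_{\partial M}f\cdot\Lambda_Mf=\int_{Z_0}N'|dV|^2\,dA. \tag{6}$$
In particular, $N$ and $N'$ are locally integrable on $Z^*$. By (5), their difference is almost everywhere constant on the connected set $Z_0\cap Z^*$. By (6), the constant is zero.

It follows that $\Pi'$ is injective, since otherwise $N'\ge2$ on a nonempty open set. We may thus regard $X$ and $X'$ as open subsets of full measure in $Z=X\cup X'$.

**Step 3: $X=X'=Z$.** The situation is now symmetric, so it suffices to show that the closed null set $T=Z\setminus X'\subset X$ is empty. Put $B=\partial M'\setminus\Gamma_0$, a compact set of length zero.

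Suppose $z_i\in X'$ converges to a point of $T$. We claim that its projections to $M'$ accumulate only on $B$. They cannot accumulate at an interior point, because a subsequence of $z_i$ would then converge in $X'$. If they accumulated at $p\in\Gamma_0$, then by (2) and Lemma 2 the projections of $z_i$ to $M$ would also accumulate at $p$. This is impossible, because $z_i$ converges in $X$.

Let $g$ be the harmonic extension to $M'$ of a nonzero smooth function with values in $[0,1]$ and support in $\Gamma_0$. Let $h_k$ be harmonic extensions to $M'$ of smooth functions with values in $[0,1]$ that equal $1$ on $B$ and tend to $0$ in $L^1$. In the interior, $g>0$ and $h_k\to0$ pointwise. By the claim, these functions extend continuously from $X'$ to $Z$, with $g=0$ and $h_k=1$ on $T$.

Suppose $z_0\in T$. Choose a small coordinate disc $D$ centred at $z_0$ with $\partial D\not\subset T$. Let $H$ be the harmonic function on $D$ with boundary values $g$. Then $0<H\le1$ in $D$.

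The maximum principle on $D\setminus T$ gives $g+h_k\ge H$. Hence $g\ge H$ on the dense set $D\setminus T$. By continuity,
$$0=g(z_0)\ge H(z_0)>0,$$
a contradiction.

Lemma 3 now gives a conformal diffeomorphism $M\to M'$. It fixes $\Gamma_0$ pointwise, and hence the whole boundary. ∎

## 5. Proof of Theorem C

**Part 1.** A scalar harmonic function is degenerate. By Step 1 of §4, it has a nontrivial orientation-preserving local symmetry. Apply Theorem B.

**Part 2.** Let $D_1,D_2\subset M^\circ$ be disjoint closed oriented coordinate discs. Let $\mathcal B(D_1,D_2)$ be the set of pairs $f$ for which some holomorphic map $\phi:\operatorname{int}D_1\to D_2$ satisfies $U\circ\phi=U$. This set is closed by Montel's theorem. By Theorem B, countably many such sets cover all pairs that do not determine $M$. It suffices to show that each has empty interior.

The 1-jets of a harmonic extension at two distinct interior points can be prescribed arbitrarily. Otherwise, a nonzero distribution $\mu$ of order at most one, supported at these points, would annihilate all harmonic extensions. Its Dirichlet Green potential would have zero Cauchy data, and so would vanish off the two points by unique continuation. That potential is an integrable function, so it would be zero. This contradicts $\mu\neq0$.

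By compactness, there is a finite-dimensional space $W\subset C^\infty(\partial M,\mathbb R^2)$ whose harmonic extensions realize all pairs of 1-jets at every $(z_1,z_2)\in D_1\times D_2$. Fix $f$. For $w\in W$, let $U=(u_1,u_2)$ extend $f+w$, and put $q=\partial u_2/\partial u_1$. The map
$$(z_1,z_2,w)\longmapsto\big(U(z_1)-U(z_2),\ q(z_1)-q(z_2)\big)\in\mathbb R^2\times\mathbb C$$
is a submersion on the open set where $z_i\in\operatorname{int}D_i$ and $\partial u_1(z_i)\ne0$ for $i=1,2$.

By Sard's theorem, for almost every $w$ its zeros in the four real variables $(z_1,z_2)$ are isolated. For almost every $w$, the function $u_1$ is also nonconstant. If such an $f+w$ belonged to $\mathcal B(D_1,D_2)$, then $\phi$ would be nonconstant, and $(z,\phi(z))$ would be a zero whenever $\partial u_1(z)\ne0$. This is a contradiction. So the complement of $\mathcal B(D_1,D_2)$ is dense.

**Part 3.** The map $U$ is nondegenerate: otherwise $[\theta f]$ would be constant, and $f$ would embed a circle in a line. Apply Lemma 1 to $Y=M^\circ$. The surface $Z$ is connected. It is noncompact, because $V$ is harmonic and nonconstant.

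Let $M_\delta$ be $M$ with an open collar of width $\delta$ removed. For small $\delta$, the map $(U,[\partial U])$ is defined on $\partial M_\delta$ and embeds it. This map factors through $\Pi$, so $\Pi$ maps $\partial M_\delta$ diffeomorphically onto a Jordan curve in $Z$.

The complement of this curve has at most two components. The number of preimages under $\Pi|_{M_\delta}$, with multiplicity, is constant on each component and jumps by one across the curve. It is zero outside the compact set $\Pi(M_\delta)$. It is therefore at most one.

By openness, $\Pi$ is injective on the interior of each $M_\delta$, and hence on $M^\circ$. By Lemma 1, every orientation-preserving local symmetry is the identity. Apply Theorem B. ∎

**Example: connected boundary is needed in Part 3.** On the disjoint union of the discs $\{|z|\le2\}$ and $\{|z|\le3\}$, take
$$U=\operatorname{Re}(z,z^2,z^3).$$
Perform the surgery of §4 on the two copies of $\{|z|<1\}$. For each $k\geq1$ this gives a connected oriented surface of genus $k-1$ with two boundary circles, and all these surfaces have the same data. The map in (HM) is $(2z,3z^2)$, which embeds the two circles.

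Thus Theorem 1 of [HM], as stated in its arXiv version, needs an additional hypothesis when the boundary is disconnected. Theorems A, B and C(2) hold for any number of boundary components.

## 6. Proof of Theorem D

Let $\widehat M$ be the complex (Schottky) double of $M$ [AG]. It is a compact connected Riemann surface with an antiholomorphic involution $\sigma$. The quotient by $\sigma$ is $M$, the fixed set is $\partial M$, and the complement of the fixed set is $X$. Since $\chi(\widehat M)=2\chi(M)$, its genus is $\beta=1-\chi(M)$.

**Meromorphic extension.** On $X$ put $\omega_j=2\partial u_j$. At a point of $\partial M$, choose a centred coordinate $t$ on $\widehat M$ with $\sigma(t)=\bar t$. For $\operatorname{Im}t>0$, the reflection principle gives
$$u_j=c_j+\operatorname{Im}\big(H_j(t)+\kappa_j\log t\big).$$
Here $H_j$ is holomorphic near $0$ and real on the real axis. The constant $\kappa_j$ is $\pm1/\pi$ at a jump of the boundary data, and $0$ otherwise. Since $u_j\circ\sigma=u_j$,
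$$\omega_j=\mp i\big(H_j'(t)+\kappa_j/t\big)\,dt\qquad\text{for }\pm\operatorname{Im}t>0 .$$

Consequently the products $\omega_j\omega_k$ extend to meromorphic quadratic differentials on $\widehat M$. Up to a common local sign, $\omega_1$ has simple poles exactly at $a,b$, and $\omega_2$ has simple poles exactly at $b,c$. Along the boundary, $\omega_j=\pm i\,\partial_\nu u_j\,ds$. Therefore
$$x=\omega_2/\omega_1,\qquad y=-(dx)^2/\omega_1^2$$
are meromorphic functions on $\widehat M$ extending the measured ones. They are real on $\partial M$, so $x\circ\sigma=\bar x$ and $y\circ\sigma=\bar y$.

Hopf's lemma gives $\omega_2(a)\ne0$. Hence $x$ has a simple zero at $a$, and $y$ has a double zero there. In particular both are nonconstant. At $b$ we have $\kappa_1=-\kappa_2$, so $x(b)=-1$.

**The functions $x,y$ generate the function field.** The image of $(x,y)$ is an irreducible algebraic curve $P=0$. It is invariant under conjugation, so $P$ can be chosen real. Let $r:\widehat M\to C$ be the induced map to its normalization.

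The differential $\omega_1^2=-(dx)^2/y$ is the pullback of a meromorphic quadratic differential on $C$. Under ramification of index $e$, a quadratic differential of order $m$ pulls back to one of order $e(m+2)-2$. This equals $-2$ exactly when $m=-2$.

Every point of $r^{-1}(r(a))$ is therefore a double pole of $\omega_1^2$, and so is $a$ or $b$. The point $b$ is excluded because $x(b)\ne x(a)$. Moreover, $r$ is unramified at $a$, because $x$ has a simple zero there.

Thus $r$ has degree one. It is an isomorphism carrying $\sigma$ to complex conjugation, which proves the first part of the theorem.

**Degree bounds.** The differential $\omega_1^2$ has degree $4\beta-4$, two double poles, and zeros of even order. Its zero divisor is thus $2\mathcal D$, with $\deg\mathcal D=2\beta$.

The polar divisor of $x$ is at most $\mathcal D+c$. That of $dx$ is at most $2\mathcal D+2c$, so that of $y$ is at most $6\mathcal D+4c$. Since $r$ has degree one,
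$$\deg_yP=\deg x\le2\beta+1,\qquad \deg_xP=\deg y\le12\beta+4 .$$

Suppose $\beta\le G$. Then $P$ is one of the polynomials $Q$ in the statement. For any such $Q$, the meromorphic function $Q(x,y)$ has at most
$$(12G+4)\deg x+(2G+1)\deg y\le 8(2G+1)(3G+1)$$
poles, counted with multiplicity. It has more zeros than this, so it vanishes identically. Hence $P$ divides $Q$, which proves the last assertion. ∎

For example, take the upper half-plane with $(a,b,c)=(0,1,\infty)$. Then $\partial_\nu u_1=-1/(\pi t(t-1))$ and $x=-t$. So $M$ is a disc if and only if its data satisfy $y=\pi^2x^2(1+x)^2$.

## References

- [AG] N. Alling, N. Greenleaf, *Foundations of the Theory of Klein Surfaces*, Lecture Notes in Math. 219, Springer, 1971.
- [AlSS] G. S. Alberti, S. Sanna, M. Santacesaria, *Inverse problems with a single random experiment*, arXiv:2612.13517.
- [B] M. I. Belishev, *The Calderón problem for two-dimensional manifolds by the BC-method*, SIAM J. Math. Anal. 35 (2003), 172–182.
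- [BBK] A. V. Badanin, M. I. Belishev, D. V. Korikov, *Electric impedance tomography problem for surfaces with internal holes*, arXiv:2104.07754.
- [Be] S. R. Bell, *Ahlfors maps, the double of a domain, and complexity in potential theory and conformal mapping*, J. Anal. Math. 78 (1999).
- [BK] M. I. Belishev, D. V. Korikov, *On the EIT problem for nonorientable surfaces*, arXiv:2009.08367.
- [CLT] C. Cârstea, T. Liimatainen, L. Tzou, *The Calderón problem on Riemannian surfaces and of minimal surfaces*, arXiv:2406.16944.
- [D] P. Duren, *Harmonic Mappings in the Plane*, Cambridge University Press, 2004.
- [DKN] T. Daudé, N. Kamran, F. Nicoleau, *Non-uniqueness results for the anisotropic Calderón problem with data measured on disjoint sets*, arXiv:1510.06559.
- [HM] G. Henkin, V. Michel, *On the explicit reconstruction of a Riemann surface from its Dirichlet–Neumann operator*, Geom. Funct. Anal. 17 (2007); arXiv:math/0505321.
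- [HM2] G. Henkin, V. Michel, *Inverse Dirichlet to Neumann problem for nodal curves*, arXiv:1211.1631.
- [K] D. Korikov, *Stability estimates in determination of non-orientable surface from its Dirichlet-to-Neumann map*, arXiv:2306.14024.
- [LU] M. Lassas, G. Uhlmann, *On determining a Riemannian manifold from the Dirichlet-to-Neumann map*, Ann. Sci. École Norm. Sup. 34 (2001), 771–787.
- [M] V. Michel, *Problème inverse pour la conductivité en dimension deux*, arXiv:1703.03843.
- [P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
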